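# A short proof that homogeneous BKL elements are unobstructed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiterer and Trubowitz proved that spatially inhomogeneous formal perturbations of their homogeneous "free motion" and "bounce" solutions are unobstructed. Their proof runs a spectral sequence through computer-generated matrices, once for each solution. We give one proof for both, by hand. After restriction to a time slice, the deformation complex has five layers. Two are de Rham complexes, two are handled by linear algebra, and one reduces to three linear ordinary differential equations. We obtain their full theorem under weaker hypotheses, together with free data for the first cohomology.

## 1. Introduction

Reiterer and Trubowitz wrote the vacuum Einstein equations as the Maurer–Cartan equation of a graded Lie algebra $\mathcal E$ [1]. In [2] they introduced filtrations of $\mathcal E$ that model the Belinskii–Khalatnikov–Lifshitz (BKL) proposal [6]. The associated graded algebras are $\mathcal A_{\rm free}$ and $\mathcal A_{\rm bounce}$. A Maurer–Cartan element $\gamma$ in either algebra defines a differential $d$, and $H^2(d)$ contains the obstructions to extending $\gamma$ to a formal power series solution.

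**What was known.** The vanishing of $H^2$ was suggested in [4]. It was proved for spatially homogeneous $\gamma$ in [3, Theorems 1 and 2], in the form
$$H^0\simeq\mathbb R^3,\qquad \operatorname{Gr}H^1\simeq H^1(D_{00})\oplus\ker \not\!D_3,\qquad H^2=H^3=H^4=0 .$$
The notation is explained in §2. That proof contracts onto a gauge-fixed complex and calculates the zeroth page of a spectral sequence by computer. It then chooses representatives and homotopies, calculates two more pages, and analyses a $5\times10$ matrix differential operator of second order. The matrices are calculated separately for the two algebras. I know of no other proof. The related paper [5] concerns the Einstein–scalar field system.

**What is new.** We prove the whole statement without calculating these pages. The main observation is that the complex contains copies of the de Rham complex: three as a subcomplex, obtained from *right*-invariant vector fields, and a truncated one as a subquotient. The Poincaré lemma deals with these, and what remains is small enough to solve directly.

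The proof treats both algebras at once and drops several hypotheses of [3]. It also parametrizes $\ker\not\!D_3$, for which [3] gives a matrix presentation and an informal count of free functions.

From [1, 2] we take only the construction of the algebras, which is needed to state the theorem. No lemma of [3] is used in the proof. The idea of first reducing to a time slice comes from [1, 3]; we carry it out by a quotient instead of a contraction.

## 2. Setting and statement

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $l,m\in\{1,2,3\}$. Wedge signs are omitted.

### The algebra $\mathcal E$ [1, §§3–4]

Let $S$ be an open subset of a three-dimensional Lie group, with a left-invariant frame satisfying
$$[D_j,D_k]=-2c_iD_i .$$
Let $\mathfrak r\simeq\mathbb R^3$ be the space of right-invariant vector fields. Put $D_0=\partial_t$ on $\mathbb R\times S$; a dot also denotes $\partial_t$.

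Let $\Lambda$ be the exterior algebra over $C^\infty(\mathbb R\times S)$ on $\theta_0,\dots,\theta_3$. We use eleven derivations of $\Lambda$, called *generators*. The vector fields $D_0,\dots,D_3$ act on functions and kill the $\theta$'s. The dilation $\sigma_0$, the boosts $\sigma_i$ and the rotations $\tau_i$ (written $\sigma_{jk}$ in [1–3]) kill functions. Their nonzero values on the $\theta$'s are
$$\sigma_0\theta_\nu=\theta_\nu\ \ (0\le\nu\le3),\qquad \sigma_i\theta_0=\theta_i,\quad \sigma_i\theta_i=\theta_0,\qquad \tau_i\theta_k=\theta_j,\quad \tau_i\theta_j=-\theta_k .$$
Besides $[D_j,D_k]$, the nonzero commutators are, up to order,
$$[\sigma_j,\sigma_k]=\tau_i,\qquad [\tau_i,\sigma_k]=\sigma_j,\qquad [\tau_i,\sigma_j]=-\sigma_k,\qquad [\tau_j,\tau_k]=-\tau_i .$$

Let $\mathcal L$ be the free $\Lambda$-module on the generators. An element $x=\sum_\delta x^\delta\delta$ acts on $\Lambda$ by $x(\omega)=\sum_\delta x^\delta\,\delta(\omega)$. For $y$ of degree $1$ and $x$ of degree $q$, the bracket is
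$$[y,x]=\sum_\delta\big(y(x^\delta)-(-1)^q x(y^\delta)\big)\delta+\sum_{\delta,\delta'}y^\delta x^{\delta'}[\delta,\delta'] . \tag{1}$$
It satisfies
$$[y,\omega x]=y(\omega)x+(-1)^{\deg\omega}\omega[y,x]. \tag{2}$$
The graded Lie algebra $\mathcal E$ is the quotient of $\mathcal L$ by the $\Lambda$-submodule generated by
$$\operatorname{Re}\sum_{i,m}Z_{im}\,(\theta_0\theta_i+\sqrt{-1}\,\theta_j\theta_k)(\sigma_m+\sqrt{-1}\,\tau_m),$$
where $Z$ is a complex symmetric traceless matrix. Modulo $\theta_0$, these relations say that
$$M_i:=\theta_i\theta_j\sigma_j=\theta_i\theta_k\sigma_k,\qquad J_i:=\theta_i\theta_j\tau_j=\theta_i\theta_k\tau_k,$$
and that $B:=\theta_j\theta_k\sigma_i$ and $R:=\theta_j\theta_k\tau_i$ are independent of $i$. We also put
$$K_i=\theta_i\sigma_i,\quad P_i=\theta_j\sigma_k+\theta_k\sigma_j,\quad A_i=\theta_j\sigma_k-\theta_k\sigma_j,\quad N_i=-\theta_i\tau_i+\theta_j\tau_j+\theta_k\tau_k .$$

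### Weights [2, §§4–5]

One has $\mathcal E=U\oplus\theta_0U$, where $U$ (there called $\mathcal E_G$) is a free $C^\infty(\mathbb R\times S)$-module on which multiplication by $\theta_0$ is injective. Each basis element $x$ of $U$ has a weight $(p_1,p_2,p_3)$, and $\theta_0x$ has the same weight.

We need the basis only modulo $\theta_0$ and up to nonzero constant factors. Let $\epsilon_i$ be the unit vectors of $\mathbb Z^3$, put $w_i=\epsilon_j+\epsilon_k$, and let $\zeta$ run over $D_0,\dots,D_3,\sigma_0$. The defining table of [2], reproduced as [3, Table 1], becomes:

| weight | degree 0 | degree 1 | degree 2 | degree 3 |
|---|---|---|---|---|
| $0$ | $\zeta$ | $K_1,K_2,K_3$ | $R$ | |
| $2\epsilon_i$ | | $N_i$ | | |
| $w_i$ | $\sigma_i,\ \tau_i$ | $\theta_i\zeta,\ P_i,\ \theta_j\tau_k,\ \theta_k\tau_j$ | $M_i$ | |
| $w_j+w_k=w_i+2\epsilon_i$ | | $A_i$ | $\theta_j\theta_k\zeta,\ J_i$ | |
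| $w_1+w_2+w_3$ | | | $B$ | $\theta_1\theta_2\theta_3\zeta$ |

Both associated graded algebras are the space $\mathcal E$ with a truncated bracket. Given elements of weights $\alpha$ and $\beta$, take their bracket in $\mathcal E$. Then:

- in $\mathcal A_{\rm free}$, keep only the terms of weight $\alpha+\beta$;
- in $\mathcal A_{\rm bounce}$, keep only the terms whose $(p_2,p_3)$ is that of $\alpha+\beta$.

We write $\mathcal A$ for either algebra and reserve square brackets for the untruncated bracket.

### The homogeneous elements

Given smooth functions $\mu_i(t)$, put
$$\kappa_i=\dot\mu_i,\qquad n_i=c_i\exp(2\mu_i),\qquad e_i=\exp(\mu_j+\mu_k)D_i,$$
$$\gamma=\theta_0D_0-\sum_i\kappa_i(\theta_0\sigma_0+K_i)+\sum_i n_iN_i+\sum_i\theta_ie_i . \tag{3}$$
The terms $n_iN_i$ and $\theta_ie_i$ have weights $2\epsilon_i$ and $w_i$. The rest has weight $0$.

Assume that $\gamma$ is a Maurer–Cartan element of $\mathcal A$, and let $d$ be the truncated bracket with $\gamma$. Then $d^2=0$, and $d$ lowers neither $p_2$ nor $p_3$. So $d$ preserves the span $F^p$ of the elements with $p_2+p_3\ge p$.

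In the spectral sequence of this filtration, $H^1(D_{00})$ denotes the first-page term $H^1(F^0/F^1)$. The symbol $\not\!D_3$ denotes the second-page differential from column $1$, degree $1$, to column $3$, degree $2$.

Our hypotheses are the following.

- **(A)** There are coordinates $(x^1,x^2,x^3)$ identifying $S$ with a cube $(-\rho,\rho)^3$, in which $D_2=\partial/\partial x^2$. We put $\Sigma=\{x^2=0\}$.
- **(B)** The numbers $\kappa_1(0),\kappa_2(0),\kappa_3(0)$ are distinct.
- **(C)** $c_1\neq0$, and for $v=(\kappa_1,\kappa_2,\kappa_3,n_1)$ the vectors $v(0)$ and $\dot v(0)$ are linearly independent.

**Theorem.** *Let $H^q=H^q(\mathcal A,d)$. Under (A) and (B), $H^q=0$ for all $q\ge2$. If (C) also holds, then:*

1. *$H^0=\mathfrak r\simeq\mathbb R^3$.*
2. *$\operatorname{Gr}^0H^1\simeq H^1(D_{00})$, which is free of rank one over $C^\infty(S)$. Moreover $\operatorname{Gr}^1H^1\simeq\ker\not\!D_3$ and $F^2H^1=0$.*
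3. *There is an exact sequence, with maps constructed in §§4–5,*
$$0\to C^\infty(S)^2\oplus C^\infty(\Sigma)^3\to\ker\not\!D_3\to C^\infty(S)/\mathbb R\to0 .$$

This contains both theorems of [3]. Each of them assumes (A), and (B) and (C) hold as follows.

*Free motion.* Here $\mu_i=g_i^0t$ and $c_i=g_i^1$. These constants are nonzero and the $g_i^0$ are distinct. We have
$$v(0)=(g_1^0,g_2^0,g_3^0,g_1^1),\qquad \dot v(0)=(0,0,0,2g_1^0g_1^1).$$

*Bounce.* Here $c_1=1$, $\mu_1=-\frac12\log(2\cosh t)$, $\mu_2=-\frac{ut}2-\mu_1$ and $\mu_3=-\frac t{2u}-\mu_1$, with $u>0$ and $u\ne1$. We have
$$v(0)=\big(0,-\tfrac u2,-\tfrac1{2u},\tfrac12\big),\qquad \dot v(0)=\big(-\tfrac12,\tfrac12,\tfrac12,0\big).$$

We do not need the assumptions $c_2c_3\ne0$, $g_j^0+g_k^0<0$ and $D_1|_\Sigma=\partial/\partial x^1$ made in [3].

## 3. Restriction to $t=0$

Each weight component of $\gamma$ kills $\theta_0$ and sends $t$ to $\theta_0$ or to $0$. By (2), bracketing with it preserves
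$$\mathcal N=t\mathcal A+\theta_0\mathcal A=tU\oplus\theta_0U.$$
So $C=\mathcal A/\mathcal N$ is a filtered complex, and the table is a basis of $C$ over $C^\infty(S)$.

**Lemma 1.** *The projection $\mathcal A\to C$ induces an isomorphism on cohomology, on its filtration, and on the spectral sequence from the first page on.*

*Proof.* The filtration is finite, so it suffices to show that each $\operatorname{Gr}^p\mathcal N$ is acyclic. Only the terms of $\gamma$ with $p_2=p_3=0$ act on $\operatorname{Gr}^p\mathcal A$, and together they send a function $f$ to $\dot f\theta_0$. Thus, for $x\in\operatorname{Gr}^pU$ written as a column of functions,
$$dx=Lx+\theta_0(\dot x+L'x)$$
with smooth matrices $L,L'$.

Let $z=z_0+\theta_0z_1\in\operatorname{Gr}^p\mathcal N$ be closed, with $z_0,z_1\in\operatorname{Gr}^pU$. Solve the linear ordinary differential equation $\dot x+L'x=z_1$ with $x|_{t=0}=0$. Then $x\in\operatorname{Gr}^p\mathcal N$. The element $y=z-dx$ lies in $\operatorname{Gr}^pU$ and vanishes at $t=0$. It is closed, so $\dot y+L'y=0$. Hence $y=0$. ∎

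The complex used in [3] is $\{x\in U:dx\in U\}$, identified there with $U/tU$. That identification is our projection to $C$. So $H^1(D_{00})$ and $\not\!D_3$ have the same meaning here as there.

From now on we work in $C$, and $\kappa_i,n_i,e_i,\dot\kappa_i,\dot n_i$ denote values at $t=0$. To compute $d$, apply (1), set $t=\theta_0=0$, and truncate.

### Differential forms

Identify $\Omega=\Lambda/(t,\theta_0)$ with the differential forms on $S$, taking $\theta_i$ to be the coframe dual to $e_i$. Give $\theta_i$ weight $w_i$.

The element $N_i$ sends $\theta_i$ to $2\theta_j\theta_k$ and kills $\theta_j,\theta_k$. The $K_i$ act as zero on $\Omega$. Therefore, in $\Omega$,
$$\gamma(f)=\sum_i e_i(f)\theta_i,\qquad \gamma(\theta_i)=2n_i\theta_j\theta_k .$$
Since $[e_j,e_k]=-2n_ie_i$, this says that $\gamma$ acts as the exterior derivative $d_S$. Moreover, each term of $\gamma$ raises weights in $\Omega$ by exactly its own weight.

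A right-invariant field commutes with all generators and kills the coefficients of $\gamma$. So (2) gives, with nothing lost by truncation,
$$d(\omega X)=(d_S\omega)X\qquad(\omega\in\Omega,\ X\in\mathfrak r). \tag{4}$$

Define three maps $C\to\Omega$ by
$$a(x)=x^{D_0},\qquad s(x)=x^{\sigma_0},\qquad b(x)=x(\theta_0)=\sum_i x^{\sigma_i}\theta_i .$$
The only nonzero values of $b$ on the basis are
$$b(\sigma_i)=\theta_i,\qquad b(A_i)=2\theta_j\theta_k,\qquad b(B)=\theta_1\theta_2\theta_3 . \tag{5}$$
All three maps preserve weights.

No commutator of generators involves $D_0$ or $\sigma_0$. Hence (1) gives, for $x\in C^q$,
$$\begin{aligned}a(dx)&=d_Sa(x)-(-1)^qb(x),\\ s(dx)&=d_Ss(x)+(-1)^q(\kappa_1+\kappa_2+\kappa_3)\,b(x).\end{aligned} \tag{6}$$
Again truncation loses nothing, since the $b$-terms come from the weight-zero part of $\gamma$. Applying the first identity to $dx$ and using $d^2=0$, we also get
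$$b(dx)=d_Sb(x). \tag{7}$$

### A few brackets

Put $K=-\sum_l\kappa_lK_l$. Formula (1) gives, modulo $\theta_0$,
$$[K_j,K_i]=[K_k,K_i]=R,\qquad [K_j,\tau_i]=-[K_k,\tau_i]=P_i,\qquad [K_i,K_i]=[K_i,\tau_i]=0.$$
Therefore
$$[K,K_i]=-(\kappa_j+\kappa_k)R,\qquad [K,\tau_i]=(\kappa_k-\kappa_j)P_i . \tag{8}$$
Using (2) and $\theta_jP_k=\theta_kP_j=-M_i$, we deduce
$$[K,\theta_j\tau_k]=(\kappa_j-\kappa_i)M_i,\qquad [K,\theta_k\tau_j]=(\kappa_i-\kappa_k)M_i . \tag{9}$$
The brackets (8) and (9) preserve weight, so they survive truncation.

## 4. The five layers

Right-invariant fields frame $S$, so
$$C_4:=\Omega D_1\oplus\Omega D_2\oplus\Omega D_3=\Omega\otimes_{\mathbb R}\mathfrak r .$$
Put $C_0=C$ and
$$C_1=F^1C+C_4,\qquad C_2=\{x\in C_1:a(x)=b(x)=0\},\qquad C_3=\{x\in C_2:s(x)=0\}.$$
By (4), (6) and (7), $C_0\supset C_1\supset\dots\supset C_4$ is a chain of subcomplexes. It divides the basis as follows.

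| layer | degree 0 | degree 1 | degree 2 | degree 3 |
|---|---|---|---|---|
| $C_0/C_1$ | $D_0,\ \sigma_0$ | $K_1,K_2,K_3,N_1$ | $R$ | |
| $C_1/C_2$ | $\sigma_i$ | $\Omega^1D_0,\ A_i$ | $\Omega^2D_0,\ B$ | $\Omega^3D_0$ |
| $C_2/C_3$ | | $\Omega^1\sigma_0$ | $\Omega^2\sigma_0$ | $\Omega^3\sigma_0$ |
| $C_3/C_4$ | $\tau_i$ | $P_i,\ \theta_l\tau_m\ (l\ne m),\ N_2,N_3$ | $M_i,\ J_i$ | |
| $C_4$ | $\Omega^0\otimes\mathfrak r$ | $\Omega^1\otimes\mathfrak r$ | $\Omega^2\otimes\mathfrak r$ | $\Omega^3\otimes\mathfrak r$ |

**Lemma 2.** *Assume (A) and (B).*

- *(a) $H^q(C_0/C_1)=0$ for $q\ge2$. Under (C), also $H^0(C_0/C_1)=0$, and $H^1(C_0/C_1)$ is free of rank one over $C^\infty(S)$.*
- *(b) $C_1/C_2$ is acyclic.*
- *(c) The cohomology of $C_2/C_3$ is $C^\infty(S)/\mathbb R$, in degree $1$.*
- *(d) The cohomology of $C_3/C_4$ is $C^\infty(S)^2\oplus C^\infty(\Sigma)^3$, in degree $1$.*
- *(e) The cohomology of $C_4$ is $\mathfrak r$, in degree $0$.*

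*Proof of (c) and (e).* By (6), $s$ identifies $C_2/C_3$ with the truncated de Rham complex $\Omega^1\to\Omega^2\to\Omega^3$. By (4), $C_4$ is the de Rham complex tensored with $\mathfrak r$. Apply the Poincaré lemma on the cube $S$.

*Proof of (b).* Let $x\in C_1^q$ with $dx\in C_2$. By (5), there is $y\in C_1^{q-1}$ with $a(y)=0$ and $b(y)=(-1)^qa(x)$. (If $q=0$, then $a(x)=0$ and we take $y=0$.) By (6), $x'=x-dy$ satisfies $a(x')=0$. Since also $a(dx')=0$, (6) gives $b(x')=0$. So $x'\in C_2$.

*Proof of (a).* The terms $\theta_le_l$ lie in $F^1$ and do not act on this quotient. The differential is therefore given by constant matrices, between free modules of ranks $2,4,1$. From $[\gamma,D_0]=-\dot\gamma$, $[\gamma,\sigma_0]=-\gamma$ and (8),
$$dD_0=\sum_i\dot\kappa_iK_i-\dot n_1N_1,\qquad d\sigma_0=\sum_i\kappa_iK_i-n_1N_1,\qquad dK_i=-(\kappa_j+\kappa_k)R .$$
The bracket $[N_1,K_i]$ involves only boosts, so it contributes no multiple of $R$.

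By (B), the sums $\kappa_j+\kappa_k$ are not all zero, so the second matrix is surjective. Under (C) the first is injective, which leaves rank $4-2-1=1$ in degree $1$.

*Proof of (d).* Write $Q=C_3/C_4$. Let $x$ be one of $\tau_i,\theta_l\tau_m,N_2,N_3$, and let $f\in C^\infty(S)$. Since $b(x)=0$, the terms of $\gamma$ containing $\theta_0$ contribute nothing to $[\gamma,x]$. Also $[\theta_le_l,x]\in C_4$. So $d(fx)$, in $Q$, is the truncation of
$$f[K,x]+(d_Sf)\,x+f\sum_l n_l[N_l,x]. \tag{10}$$
The last two terms involve only rotations.

Let $Y\subset Q^1$ consist of the elements
$$y=\sum_{l\ne m}f_{lm}\,\theta_l\tau_m+h_2N_2+h_3N_3 .$$
By (8) and (10), $d(f\tau_i)\equiv(\kappa_k-\kappa_j)fP_i$ modulo $Y$. By (B), $d$ is therefore injective on $Q^0$, and $Q^1=dQ^0\oplus Y$. It remains to show that $d:Y\to Q^2$ is surjective and to find its kernel.

First take $x=\theta_l\tau_m$ in (10). The first term is given by (9). The second is $-e_m(f)J_l$ plus a multiple of $R$. The $J_l$-term is kept, because the weight of $J_l$ is $w_m$ plus the weight of $\theta_l\tau_m$. All multiples of $R$ are discarded, because $d$ preserves $F^1$. The third term then contributes $f$ times a constant linear combination of $J_1,J_2,J_3$.

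Next take $x=N_i$ with $i\in\{2,3\}$. It has $p_i=2$, and the only basis element of $Q^2$ with $p_i\geq2$ is $J_i$. The weights of $N_i$ and $J_i$ differ by $w_i$, and the only term of $\gamma$ with the $(p_2,p_3)$ of $w_i$ is $\theta_ie_i$. Hence
$$d(fN_i)=e_i(f)\,\theta_iN_i=2e_i(f)J_i .$$

Setting $h_1=0$, the equation $dy=\sum_i(\phi_iM_i+\psi_iJ_i)$ thus reads
$$\phi_i=(\kappa_j-\kappa_i)f_{jk}+(\kappa_i-\kappa_k)f_{kj}, \tag{11}$$
$$\psi_i=2e_i(h_i)-e_j(f_{ij})-e_k(f_{ik})+\ell_i . \tag{12}$$
Here each $\ell_i$ is a linear combination of the undifferentiated $f_{lm}$, with constant coefficients whose values do not matter.

Fix arbitrary $\phi_i,\psi_i$. Prescribe $f_{13},h_3$ on $S$, and the values of $f_{12},f_{32},h_2$ on $\Sigma$. There is then exactly one solution, found in three steps.

1. By (B), the equations (11) determine $f_{31}$, and express $f_{21}$ and $f_{23}$ algebraically in terms of $f_{12}$ and $f_{32}$.
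2. The equations (12) for $i=1,3$ are
$$e_2(f_{12})=\ell_1-e_3(f_{13})-\psi_1,\qquad e_2(f_{32})=\ell_3+2e_3(h_3)-e_1(f_{31})-\psi_3 .$$
Every function differentiated on the right is already known. By (A), $e_2$ is a nonzero constant multiple of $\partial/\partial x^2$. So this is a linear system of ordinary differential equations for $(f_{12},f_{32})$. It has a unique smooth solution on the cube with the prescribed values on $\Sigma$.
3. The equation (12) for $i=2$ determines $h_2$ by integration in $x^2$.

So $d:Y\to Q^2$ is surjective, and the prescribed data parametrize its kernel. ∎

Equations (11) and (12) are truncated linearizations of the momentum constraints and the Jacobi identities in the orthonormal frame formalism of Ellis and MacCallum [7].

## 5. Proof of the theorem

By Lemma 1 we may work with $C$.

**Degrees $q\ge2$.** By Lemma 2, no layer has cohomology in these degrees. The long exact sequences show that none of $C_4,C_3,\dots,C_0$ does either. This proves the vanishing of the obstructions.

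For the rest of the proof, assume (C).

**Degree $0$.** Only the bottom layer $C_4$ has cohomology in degree $0$. Hence $H^0=\mathfrak r$.

**The spaces $\operatorname{Gr}^0H^1$ and $F^1H^1$.** Since $H^0(C/C_1)=0$ and $H^2(C_1)=0$, the sequence
$$0\to H^1(C_1)\to H^1\to H^1(C/C_1)\to0$$
is exact. The complexes $C_1$ and $F^1C$ agree in positive degrees. Therefore
$$F^1H^1=H^1(C_1),\qquad \operatorname{Gr}^0H^1\simeq H^1(C/C_1)=H^1(C/F^1C)=H^1(D_{00}).$$
The last space is free of rank one by Lemma 2(a).

Parts (b) and (e) of Lemma 2 give $H^1(C_1)\simeq H^1(C_2/C_4)$. Parts (c) and (d) then give the exact sequence
$$0\to C^\infty(S)^2\oplus C^\infty(\Sigma)^3\to F^1H^1\to C^\infty(S)/\mathbb R\to0 . \tag{13}$$

**Vanishing of $F^2H^1$.** We use that $\theta_1$ is a contact form: for every function $\xi$,
$$\theta_1\,d_S(\xi\theta_1)=2n_1\xi\,\theta_1\theta_2\theta_3,\qquad n_1\ne0 . \tag{14}$$

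Let $x\in F^2C^1$ be closed. It is a combination of $\theta_1\zeta$, $P_1$, $\theta_2\tau_3$, $\theta_3\tau_2$, $N_2$, $N_3$ and the $A_i$. Both $\sigma_1$ and $\tau_1$ lie in $F^2$. By (6), subtracting a suitable $d(f\sigma_1)$ makes $a(x)=0$. By (8), subtracting a suitable $d(f\tau_1)$ then removes the $P_1$-term and keeps $a(x)=0$.

Now (6) gives $b(x)=0$, so no $A_i$ occurs. It also gives $d_Ss(x)=0$, so $s(x)=0$ by (14). With a basis $X_1,X_2,X_3$ of $\mathfrak r$, we are left with
$$x=\sum_l\xi_l\theta_1X_l+y,\qquad y=f_{23}\theta_2\tau_3+f_{32}\theta_3\tau_2+h_2N_2+h_3N_3 .$$
By (1), the $C_4$-component of $[\gamma,y]$ is $\sum_l y(\theta_l)e_l$. Together with (4), the $C_4$-component of $dx=0$ reads
$$\sum_l d_S(\xi_l\theta_1)X_l+(f_{23}\theta_2+2h_2\theta_3)\theta_1\,e_2+\theta_1(f_{32}\theta_3+2h_3\theta_2)\,e_3=0 .$$
All these terms survive truncation, because $\theta_2\tau_3$ and $\theta_3\tau_2$ have weight $w_1$, and $2\epsilon_i+w_i=w_j+w_k$.

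Multiplying by $\theta_1$ and using (14) gives $\xi_l=0$ for all $l$. The four remaining terms are linearly independent, so $y=0$. Thus $F^2H^1=0$, and $\operatorname{Gr}^1H^1=F^1H^1$.

**Identification with $\ker\not\!D_3$.** The space $\operatorname{Gr}^1H^1$ is the limit term of the spectral sequence in column $1$, degree $1$. From the second page on, no differential enters column $1$. The second-page differential leaving this position is $\not\!D_3$ by definition.

Later differentials land in degree $2$ and in columns $\ge4$. Now $F^5C=0$ and $F^4C^2=C^\infty(S)B$, while (6) gives $a(d(fB))=-f\theta_1\theta_2\theta_3$. So these targets already vanish on the first page. Hence $\operatorname{Gr}^1H^1\simeq\ker\not\!D_3$.

This completes part 2, and (13) is part 3. ∎

In total, $H^1$ is parametrized by four functions of three variables, one of them modulo constants, and three functions of two variables. This makes precise the informal count in [3], and agrees with the four free functions of the BKL proposal [6].
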